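\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lipschitz universal spaces with the PCP]{On Lipschitz universal Banach spaces with the point of continuity property}
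\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Banach space $X$ with the Point of Continuity Property and with a separable dual which is Lipschitz isomorphic to $X\oplus c_0$. Thus $X$ contains a bi-Lipschitz copy of every separable metric space, although its unit ball is Polish in the weak topology and each of its infinite-dimensional subspaces contains $\ell_2$. This answers questions of Basset, Lancien and Proch\'azka, and shows that neither the Point of Continuity Property nor the weak fragmentability index is determined by the Lipschitz structure of a Banach space. The main tool is a factorization theorem for Lipschitz maps into $c_0$ whose coordinates have well localized supports.
\end{abstract}

\maketitle

\section{Introduction}

A central problem in the non-linear geometry of Banach spaces is to decide which linear properties can be recovered from distances. The model case is the Radon--Nikod\'ym Property (RNP). By Gateaux differentiation, a separable Banach space that bi-Lipschitz embeds into a space with the RNP also embeds into it linearly (see \cite[Chapters 6 and 7]{BL}). Hence the RNP is a Lipschitz invariant, and no space with the RNP contains a bi-Lipschitz copy of $c_0$. The Point of Continuity Property (PCP) is its closest classical relative. The RNP asks that bounded sets have small slices, and the PCP asks that they have small relatively weakly open subsets. The predual of the James tree space has the second property and not the first \cite{BR,LS}. Differentiation is not available under the PCP.

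In \cite{BLP}, E.~Basset, G.~Lancien and A.~Proch\'azka looked for metric characterizations of the PCP and of the associated weak fragmentability index $\Phi$, by means of the countably branching diamond graphs $D_\alpha^\omega$ of ordinal height. They introduced the Slice PCP, which lies between the RNP and the PCP, and proved that a separable Banach space containing a bi-Lipschitz copy of $c_0$ or of $L_1$ fails it \cite[Corollaries 6.9 and 7.8]{BLP}. They asked whether such a space must fail the PCP itself, and whether an embedding of $D_\alpha^\omega$ into $X$ forces $\Phi(X)>\alpha$ \cite[Questions 6.11 and 7.9]{BLP}. We show that the answers are negative, even for Lipschitz isomorphisms between spaces with separable duals.

\begin{theorem}\label{t:A}
There exists a Banach space $X$ with the following properties.
\begin{enumerate}
\item $X$ has the PCP.
\item $X^*$ is separable, and every infinite-dimensional closed subspace of $X$ contains an isomorphic copy of $\ell_2$.
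\item $X$ is Lipschitz isomorphic to $X\oplus c_0$. In particular, every separable metric space bi-Lipschitz embeds into $X$.
\end{enumerate}
\end{theorem}

By the results of \cite{BLP} just quoted, the PCP cannot be replaced here by the Slice PCP. Theorem \ref{t:A} is deduced from the following factorization result. Roughly speaking, a map into $c_0(I)$ is \emph{layered} if its coordinates can be split, in finer and finer ways, into a uniformly locally finite family and a family with small supports (see Definition \ref{d:layered}).

\begin{theorem}\label{t:B}
Let $M$ be a bounded convex subset of a separable Banach space, with $0\in M$, and let $q\colon M\to c_0(I)$ be a layered map. Then there are a Banach space $X$ satisfying (1) and (2) of Theorem \ref{t:A}, a Lipschitz map $K\colon M\to X$ with $K(0)=0$, and a bounded operator $Q\colon X\to c_0(I)$ such that $q=Q\circ K$.
\end{theorem}

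Let us describe the closest earlier work. N.~J.~Kalton \cite{Kalton} showed that $c_0$ uniformly embeds into a separable Schur space, and B.~Sar\i{} \cite{Sari} that it coarse Lipschitz embeds into a separable dual. These embeddings are not bi-Lipschitz at small distances. The first separable Banach spaces that are Lipschitz isomorphic without being isomorphic were recently obtained by OpenAI \cite{OA1} (see also \cite{Tanaka}). The companion paper \cite{OA2} gives a separable space $Z$ which is Lipschitz isomorphic to $Z\oplus c_0$ and contains no linear copy of $c_0$. Theorem \ref{t:A} strengthens this result. The absence of $c_0$ is a much weaker condition than the PCP, as $L_1$ shows.

We take from \cite{OA2} the passage from a factorization to a Lipschitz isomorphism, and the state-dependent shift to which it is applied. Both are reproved below, so that no result of these preprints is assumed. The exclusion of $c_0$ in \cite{OA2} uses test functions made constant on small sets, cutoffs that separate supports, and an outer $\ell_2$-sum, and related devices appear in our proof of Theorem \ref{t:B}. The new point is that they can be organized so as to fragment \emph{every} bounded set, while keeping the dual separable.

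Section \ref{s:seminorms} sets up a calculus of seminorms adapted to the PCP, and Theorem \ref{t:B} is proved in Section \ref{s:layered}. The shift is built in Section \ref{s:shift}. In Section \ref{s:final} we prove Theorem \ref{t:A} and draw its consequences for the fragmentability indices.

\section{Fragmentability of seminorms and its relation to the PCP}\label{s:seminorms}

All vector spaces are real. The closed unit ball of $X$ is $B_X$, and a direct sum of two spaces carries the maximum norm. A \emph{Lipschitz isomorphism} is a Lipschitz bijection with a Lipschitz inverse. A Banach space has the \emph{PCP} if each of its non-empty bounded subsets has non-empty relatively weakly open subsets of arbitrarily small diameter. This property passes to closed subspaces, and $c_0$ fails it.

In this section $E$ is a normed space. If $r$ is a seminorm on $E$, then $E_r$ is the completion of $(E/\ker r,r)$. The \emph{$r$-weak topology} of $E$ is the one generated by the linear forms dominated by a multiple of $r$. For two seminorms, we write $p\lesssim r$ if $p\le Cr$ for some $C>0$, and we call them \emph{equivalent} if $p\lesssim r\lesssim p$. By the Hahn--Banach theorem, if $p\lesssim r$ then the sets $\{p>a\}$ are $r$-weakly open.

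\begin{definition}
Let $p$ and $r$ be seminorms on $E$. We write $p\prec r$ if, for every non-empty $r$-bounded set $A\subset E$ and every $\eps>0$, there is an $r$-weakly open set $U$ such that $A\cap U$ is non-empty and has $p$-diameter at most $\eps$.
\end{definition}

If $p'\lesssim p\prec r\lesssim r'$, then $p'\prec r'$. If $p_1\prec r$ and $p_2\prec r$, then $p_1+p_2\prec r$, as one sees by applying the definition twice in succession. We shall use these two facts without comment.

\begin{lemma}\label{l:basic}
Let $r$ be a seminorm on $E$.
\begin{enumerate}
\item If $r\prec r$, then $E_r$ has the PCP.
\item If $p=(\sum_np_n^2)^{1/2}\lesssim r$ and $p_n\prec r$ for all $n$, then $p\prec r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $j\colon E\to E_r$ be the canonical map, let $A\subset E_r$ be bounded and non-empty, and let $\eps>0$. Put $O=\{a+b:\ a\in A,\ \|b\|<1\}$. The hypothesis, applied to $j^{-1}(O)$, gives a weakly open $U\subset E_r$ such that $j(E)\cap O\cap U$ is non-empty and has diameter at most $\eps$. Since $O\cap U$ is norm open and $j(E)$ is dense, $\diam(O\cap U)\le\eps$. Pick $a\in A$ and $\|b\|<1$ with $a+b\in U$. Then $A\cap(U-b)$ contains $a$, and its translate by $b$ is contained in $O\cap U$.

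(2) Let $A$ be $r$-bounded and non-empty, let $\eps>0$, and put $\alpha=\sup_Ap$. For some $N$, the $r$-weakly open set $U=\{\sum_{n\le N}p_n^2>\alpha^2-\eps^2\}$ meets $A$. On $A\cap U$ we have $(\sum_{n>N}p_n^2)^{1/2}\le\eps$. Choose a non-empty relatively $r$-weakly open subset of $A\cap U$ whose diameter for $\sum_{n\le N}p_n$ is at most $\eps$. Its $p$-diameter is at most $3\eps$.
\end{proof}

We now introduce the seminorms from which our space will be assembled.

\begin{definition}
A continuous seminorm $p$ on $E$ is said to be
\begin{itemize}
\item \emph{elementary} if it is equivalent to $\sup_{i\in I}|f_i|$, where $(f_i)_{i\in I}$ is a countable family of linear forms with $(f_i(\mu))_i\in c_0(I)$ for all $\mu\in E$;
\item \emph{quadratic} if $p=(\sum_np_n^2)^{1/2}$ for a finite or infinite sequence of elementary seminorms $p_n$;
\item \emph{tame} if $p\le r$ for some quadratic seminorm $r$ such that $r\prec r$.
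\end{itemize}
\end{definition}

A \emph{mixture} of countably many quadratic seminorms $r_k$ is a continuous seminorm of the form $r=(\sum_kc_k^2r_k^2)^{1/2}$, with all $c_k>0$. Mixtures exist, they are quadratic, and $r_k\lesssim r$ for all $k$. By Lemma \ref{l:basic}, $r\prec r$ as soon as $r_k\prec r$ for all $k$.

It follows that finite sums and finite maxima of tame seminorms are tame. The seminorm $|f|$ is tame for each $f\in E^*$. If $p$ is tame and $T\colon E\to E$ is a bounded operator, then $pT:=p\circ T$ is tame. Indeed, if $r$ is quadratic and $r\prec r$, then $rT$ is quadratic, and $rT\prec rT$ follows by applying the definition to the sets $T(A)$.

\begin{lemma}\label{l:space}
If $r$ is quadratic and $r\prec r$, then $E_r$ satisfies (1) and (2) of Theorem \ref{t:A}.
\end{lemma}

\begin{proof}
The space $E_r$ has the PCP by Lemma \ref{l:basic}. It is a subspace of $Z=(\sum_nZ_n)_{\ell_2}$, where each $Z_n$ is isomorphic to a subspace of $c_0$. So $Z^*$ and its quotient $E_r^*$ are separable.

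Let $W\subset E_r$ be closed and infinite-dimensional. It has the PCP, so it does not contain $c_0$, and therefore it does not embed into $c_0$. Hence, for every $N$, the projection onto $Z_1\oplus\dots\oplus Z_N$ is not bounded below on $W$. A gliding hump argument gives unit vectors in $W$ which are arbitrarily small perturbations of successive blocks of $Z$. They span a copy of $\ell_2$.
\end{proof}

The last lemma of this section uses a sum of equivalent seminorms, in the spirit of the interpolation method of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP}.

\begin{lemma}\label{l:increments}
Let $s_1\le s_2\le\cdots$ be mutually equivalent elementary seminorms on $E$ with $s_n\le C\|\cdot\|$ for a constant $C$ independent of $n$. Put
\[
\widehat s=\Big(\sum_{j=0}^\infty4^{-j}s_{4^j}^2\Big)^{1/2}.
\]
Then $\widehat s$ is quadratic, $s_n\lesssim\widehat s$ for all $n$, and the following hold.
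\begin{enumerate}
\item If $A$ is non-empty and $\widehat s$-bounded and $\eps>0$, there is $n$ such that $\sup_As_{n+1}<\sup_As_n+\eps$.
\item If $\widehat s\lesssim r$ and $s_1\prec r$, then $\widehat s\prec r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two assertions are clear, and (2) follows from Lemma \ref{l:basic}. If (1) failed, we would have $(4^j-1)\eps\le\sup_As_{4^j}\le2^j\sup_A\widehat s$ for all $j$.
\end{proof}

\section{Layered maps and their factorization}\label{s:layered}

Throughout this section, $M$ is a convex subset of a separable Banach space, with $0\in M$ and $R=\sup_{x\in M}\|x\|<\infty$. Balls and neighborhoods are taken in $M$.

\begin{definition}\label{d:layered}
Let $I$ be countable and let $q=(g_i)_{i\in I}\colon M\to c_0(I)$ be a Lipschitz map with $q(0)=0$. Put $S_i=\{x\in M:\ g_i(x)\ne0\}$. We say that $q$ is \emph{layered} if there is a sequence $(I_k)$ of subsets of $I$ such that:
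\begin{itemize}
\item[(L1)] for each $k$ there is $\varrho>0$ such that every ball of radius $\varrho$ meets $S_i$ for only finitely many $i\in I_k$;
\item[(L2)] for each $i\in I$, $\ \lim_{k\to\infty}\sup_{j\notin I_k}\diam g_i(S_j)=0$.
\end{itemize}
\end{definition}

The empty set has diameter $0$, and an empty supremum is $0$.

We shall apply Section \ref{s:seminorms} to the linear span $E$ of the evaluations $\delta_a$, $a\in M$, in the Lipschitz-free space over $M$ (see \cite{GK}). Thus $\delta_0=0$, and for a finite sum $\mu=\sum_a\lambda_a\delta_a$ and a Lipschitz function $f$,
\[
\pair f\mu=\sum_a\lambda_a\big(f(a)-f(0)\big),\qquad\|\mu\|=\sup\{\pair f\mu:\ \Lip(f)\le1\}.
\]
The linear forms of norm at most $L$ on $E$ are given by the $L$-Lipschitz functions vanishing at $0$. For a Lipschitz function $\varphi$ on $M$, define $T_\varphi\colon E\to E$ by $T_\varphi\delta_a=\varphi(a)\delta_a$. Then $T_\varphi T_\psi=T_{\varphi\psi}$. If $f(0)=0$, then
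\begin{equation}\label{e:product}
\pair f{T_\varphi\mu}=\pair{\varphi f}\mu,\qquad\Lip(\varphi f)\le\big(\|\varphi\|_\infty+R\Lip(\varphi)\big)\Lip(f).
\end{equation}
In particular $T_\varphi$ is bounded.

We prove two permanence properties of tame seminorms, one for each condition in Definition \ref{d:layered}.

\subsection{From local to global}

A seminorm $p$ on $E$ is \emph{locally tame} if there is $\varrho>0$ such that $pT_\varphi$ is tame whenever the Lipschitz function $\varphi$ vanishes outside a finite union of open balls of radius $\varrho$. Cutting off near finite sets is a familiar device in free spaces, see \cite[Lemma 4.5]{Kalton} and \cite{ANPP}.

\begin{proposition}\label{p:local}
Every elementary and locally tame seminorm on $E$ is tame.
\end{proposition}

\begin{proof}
Let $p$ be elementary and locally tame, with radius $\varrho$. Let $(a_m)_{m\ge0}$ be dense in $M$ and put $d_m=\dist(\cdot,\{a_0,\dots,a_m\})$. Define
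\[
\chi_m=\min\{1,(2-4d_m/\varrho)^+\},\qquad\xi_m=\min\{1,(2-2d_m/\varrho)^+\}.
\]
For $m<m'$, let $\varphi_{m,m'}=(1-\xi_m)\chi_{m'}$. This function takes its values in $[0,1]$, is $6/\varrho$-Lipschitz, and vanishes outside $\{d_{m'}<\varrho/2<d_m\}$. Set
\[
s_n=\sup_{m_0<\dots<m_n}\ \sum_{l=1}^npT_{\varphi_{m_{l-1},m_l}}.
\]
Clearly $s_n\le s_{n+1}$ and $s_n\le ns_1$. Since elements of $E$ are finitely supported and $d_m$ decreases pointwise to $0$, for all $\mu\in E$ and all $m$ we have
\begin{equation}\label{e:tail}
T_{1-\xi_m}\mu=T_{\varphi_{m,m'}}\mu\quad\text{for all large }m'.
\end{equation}

\emph{Step 1: $s_n\le C\|\cdot\|$, with $C$ independent of $n$.} Let $L$ be such that $p\le L\|\cdot\|$. Fix $\mu$ and $m_0<\dots<m_n$, and write $\varphi_l=\varphi_{m_{l-1},m_l}$. By the Hahn--Banach theorem there are $L$-Lipschitz functions $f_l$, vanishing at $0$, with $p(T_{\varphi_l}\mu)=\pair{\varphi_lf_l}\mu$. As $(d_m)$ is decreasing, the sets $\{\varphi_l\ne0\}$ are pairwise disjoint. Thus the Lipschitz constant of $\sum_l\varphi_lf_l$ is at most $2\max_l\Lip(\varphi_lf_l)$. By \eqref{e:product} we may take $C=2L(1+6R/\varrho)$.

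\emph{Step 2: $s_1$ is elementary and locally tame.} Let $\Psi$ be the countable family formed by the functions $1-\xi_m$ and $(1-\xi_m)(1-\chi_{m'})$, $m<m'$. Put $p^\sharp=\sup_{\psi\in\Psi}pT_\psi$. From \eqref{e:tail} and the identity
\[
\varphi_{m,m'}=(1-\xi_m)-(1-\xi_m)(1-\chi_{m'})
\]
we get $s_1\le2p^\sharp$ and $p^\sharp\le2s_1$.

On a finite union of balls of radius $\varrho/8$ we have $d_m<\varrho/4$ for all large $m$, so all but finitely many members of $\Psi$ vanish identically there. This has two consequences. First, for each $\mu$, only finitely many $T_\psi\mu$ are non-zero. So, if $(f_i)$ shows that $p$ is elementary, then $(f_i\circ T_\psi)_{i,\psi}$ shows that $p^\sharp$ is elementary. Second, if $\varphi$ vanishes outside such a union, then $p^\sharp T_\varphi$ is the maximum of finitely many seminorms $pT_{\psi\varphi}$, and these are tame. This proves Step 2.

Lemma \ref{l:increments} now applies and gives a quadratic seminorm $\widehat s$. Also, $\xi_m$ vanishes outside $\{d_m<\varrho\}$. So there are quadratic seminorms $r_m$ with $pT_{\xi_m}\le r_m$ and $r_m\prec r_m$.

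\emph{Step 3: if $\widehat s\lesssim r$ and $r_m\lesssim r$ for all $m$, then $p\prec r$.} Let $A$ be non-empty and $r$-bounded, let $\eps>0$, and put $\alpha_n=\sup_As_n$. By Lemma \ref{l:increments}, $\alpha_{n+1}<\alpha_n+\eps$ for some $n$. Choose $m_0<\dots<m_n=:m$ such that
\[
U=\Big\{\nu\in E:\ \sum_{l=1}^np(T_{\varphi_{m_{l-1},m_l}}\nu)>\alpha_n-\eps\Big\}
\]
meets $A$. The set $U$ is $r$-weakly open. Let $\nu\in A\cap U$. Appending a large index $m'$ to $m_0,\dots,m_n$ and using \eqref{e:tail}, we get
\[
\alpha_n-\eps+p(T_{1-\xi_m}\nu)\le s_{n+1}(\nu)<\alpha_n+\eps.
\]
Therefore $p(\nu-\nu')\le4\eps+r_m(\nu-\nu')$ for all $\nu,\nu'\in A\cap U$. Since $r_m\prec r$, the set $A\cap U$ has a non-empty relatively $r$-weakly open subset of $p$-diameter at most $5\eps$.

\emph{Step 4: iteration.} Put $p_0=p$. Given the elementary and locally tame seminorm $p_k$, apply the above construction to it, and denote by $p_{k+1}$, $\widehat s^{\,(k)}$ and $r_{k,m}$ the resulting $s_1$, $\widehat s$ and $r_m$. Step 2 allows us to continue. Let $r$ be a mixture of $p_0$, of all the $\widehat s^{\,(k)}$ and of all the $r_{k,m}$. By Step 3, $p_k\prec r$ for every $k$. By Lemma \ref{l:increments}(2), $\widehat s^{\,(k)}\prec r$ for every $k$. Finally $r_{k,m}\prec r_{k,m}\lesssim r$. Hence $r\prec r$, and $p\lesssim r$ is tame.
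\end{proof}

\subsection{Functions with small supports}

For a function $f$ on $M$, let $\sigma(f)$ be the closed set of points that have no neighborhood on which $f$ is constant. If $f_1,\dots,f_n$ are $1$-Lipschitz and the sets $\sigma(f_l)$ are pairwise disjoint, then each sum $\sum_l\pm f_l$ is locally $1$-Lipschitz. It is then $1$-Lipschitz, because $M$ is convex. Thus
\begin{equation}\label{e:disjoint}
\sum_{l=1}^n|\pair{f_l}\mu|\le\|\mu\|\qquad(\mu\in E).
\end{equation}

Let $(g_i)_{i\in I}$ be a finite or countable family of $1$-Lipschitz functions from $M$ to $[-1,1]$, with $(g_i(x))_i\in c_0(I)$ for all $x$. For a Borel set $\Omega\subset[-1,1)$, put
\[
g_i^\Omega(x)=\int_0^{g_i(x)}\mathbf 1_\Omega(t)\,dt .
\]
This function is $1$-Lipschitz, its oscillation is at most the measure $|\Omega|$, and $|g_i^\Omega|\le\min\{|g_i|,|\Omega|\}$. For any interval $G$ we have
\begin{equation}\label{e:flatten}
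\sigma(g_i^{\Omega\setminus G})\subset\sigma(g_i^\Omega)\setminus g_i^{-1}(\operatorname{int}G).
\end{equation}
Indeed, $g_i^{\Omega\setminus G}$ is locally constant on the open set $g_i^{-1}(\operatorname{int}G)$. Moreover, if $g_i^\Omega$ is constant on a ball $B$, then the interval $g_i(B)$ meets $\Omega$ in a null set, so $g_i^{\Omega\setminus G}$ is constant on $B$.

Let $\J$ be the set of dyadic intervals $[a2^{-n},(a+1)2^{-n})$, $a\in\Z$, $n\ge0$, that are contained in $[-1,1)$. For $H\subset I\times\J$, define
\[
p_H(\mu)=\sup_{(i,J)\in H}|\pair{g_i^J}\mu|.
\]
The bound $|g_i^J|\le\min\{|g_i|,|J|\}$ shows that $p_H$ is elementary.

\begin{proposition}\label{p:small}
Assume that there are sets $H_k\subset I\times\J$ such that each $p_{H_k}$ is tame and, for every $i\in I$,
\[
\lim_{k\to\infty}\ \sup_{(j,J)\notin H_k}\diam g_i\big(\sigma(g_j^J)\big)=0 .
\]
Then $p=p_{I\times\J}$ is tame.
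\end{proposition}

\begin{proof}
Say that $\Omega\subset[-1,1)$ has \emph{complexity at most $n$} if $\mathbf 1_\Omega$ is a sum of at most $n$ functions $\pm\mathbf 1_J$, $J\in\J$. An \emph{$n$-system} is a family of at most $n$ functions $f_l=g_{i_l}^{\Omega_l}$ such that each $\Omega_l$ has complexity at most $3n$ and the sets $\sigma(f_l)$ are pairwise disjoint. Let $s_n(\mu)$ be the supremum of $\sum_l|\pair{f_l}\mu|$ over all $n$-systems. Then
\[
p\le s_n\le s_{n+1},\qquad s_n\le3n^2p,\qquad s_n\le\|\cdot\|,
\]
the last inequality being \eqref{e:disjoint}. Let $\widehat s$ be given by Lemma \ref{l:increments}. Choose quadratic seminorms $r_k\ge p_{H_k}$ with $r_k\prec r_k$, and let $r$ be a mixture of $\widehat s$ and of the $r_k$. It is enough to prove that $p\prec r$. Indeed, this gives $\widehat s\prec r$, and so $r\prec r$.

Let $A$ be non-empty and $r$-bounded, let $\eps>0$, and put $\alpha_n=\sup_As_n$. Choose $n$ with $\alpha_{n+1}<\alpha_n+\eps$. Then choose $\mu=\sum_a\lambda_a\delta_a\in A$ and an $n$-system $(g_{i_l}^{\Omega_l})_l$ such that
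\[
\sum_l|\pair{g_{i_l}^{\Omega_l}}\mu|>\alpha_n-\eps .
\]
Let $\theta$ be a negative power of $2$, so small that each $\Omega_l$ is a union of dyadic intervals of length $\theta$ and $3n\theta\sum_a|\lambda_a|<\eps$. Let $\mathcal G$ be the set of intervals $[b\theta,(b+3)\theta)$, $b\in\Z$. Define $U$ to be the set of all $\nu\in E$ such that
\begin{equation}\label{e:U}
\sum_l|\pair{g_{i_l}^{\Omega_l\setminus G_l}}\nu|>\alpha_n-2\eps\qquad\text{for every choice of }G_l\in\mathcal G .
\end{equation}
Only finitely many distinct conditions occur here, and all the linear forms involved are dominated by multiples of $p$. So $U$ is $r$-weakly open. It contains $\mu$, because $g_{i_l}^{\Omega_l\cap G_l}$ has oscillation at most $3\theta$.

Choose $k$ such that $\diam g_{i_l}(\sigma(g_j^J))\le\theta$ for all $l$ and all $(j,J)\notin H_k$. Fix such a pair $(j,J)$. For each $l$ there is $G_l\in\mathcal G$ whose interior contains $g_{i_l}(\sigma(g_j^J))$. The set $\Omega_l\setminus G_l$ is obtained from $\Omega_l$ by removing at most three members of $\J$ contained in it, so it has complexity at most $3n+3$. By \eqref{e:flatten}, the functions $g_{i_l}^{\Omega_l\setminus G_l}$ together with $g_j^J$ form an $(n+1)$-system. For $\nu\in A\cap U$, \eqref{e:U} now gives
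\[
\alpha_n-2\eps+|\pair{g_j^J}\nu|\le s_{n+1}(\nu)<\alpha_n+\eps .
\]
Thus $|\pair{g_j^J}\nu|<3\eps$ for all $(j,J)\notin H_k$ and all $\nu\in A\cap U$. It follows that $p(\nu-\nu')\le6\eps+r_k(\nu-\nu')$ for $\nu,\nu'\in A\cap U$. Since $r_k\prec r$, the set $A\cap U$ has a non-empty relatively $r$-weakly open subset of $p$-diameter at most $7\eps$.
\end{proof}

\subsection{The factorization}

\begin{proof}[Proof of Theorem \ref{t:B}]
After multiplying $q$ by a constant, we may assume that the $g_i$ are $1$-Lipschitz with values in $[-1,1]$. Let $(I_k)$ be as in Definition \ref{d:layered}.

First fix $i\in I$. We apply Proposition \ref{p:small} to the family consisting of $g_i$ alone, with $H_k=\{(i,J):\ |J|>2^{-k}\}$. These sets are finite, so the $p_{H_k}$ are tame. The other hypothesis holds because $\sigma(g_i^J)\subset g_i^{-1}(\overline J)$. Hence $p_{\{i\}\times\J}$ is tame.

Next fix $k$, and let $\varrho$ be given by (L1). Suppose that the Lipschitz function $\varphi$ vanishes outside a finite union of balls of radius $\varrho$. For all but finitely many $i\in I_k$ we have $\varphi g_i^J=0$ for every $J$. By \eqref{e:product}, $p_{I_k\times\J}T_\varphi$ is then the maximum of finitely many of the tame seminorms $p_{\{i\}\times\J}T_\varphi$. So the elementary seminorm $p_{I_k\times\J}$ is locally tame, and it is tame by Proposition \ref{p:local}.

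Finally we apply Proposition \ref{p:small} to the whole family, with $H_k=I_k\times\J$. Its last hypothesis follows from (L2), since $\sigma(g_j^J)\subset\overline{S_j}$. We obtain a quadratic seminorm $r\ge p_{I\times\J}$ with $r\prec r$.

Let $X=E_r$, which has the required properties by Lemma \ref{l:space}. Let $K(x)$ be the image of $\delta_x$ in $X$. The map $K$ is Lipschitz because $r$ is continuous. Since $g_i=g_i^{[-1,0)}+g_i^{[0,1)}$, we have for $\mu=\sum_a\lambda_a\delta_a$
\[
\Big\|\sum_a\lambda_aq(a)\Big\|=\sup_i|\pair{g_i}\mu|\le2r(\mu).
\]
So there is a bounded operator $Q\colon X\to c_0(I)$ with $Q\circ K=q$.
\end{proof}

\section{A bi-Lipschitz shift with a layered correction}\label{s:shift}

The aim of this section is the following statement. The construction is a variant of the one in \cite[Sections 3 and 4]{OA2}. We arrange it in terms of involutions, which lets us obtain surjectivity from the contraction principle.

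\begin{proposition}\label{p:shift}
There are a countable set $I$ and, with $V=c_0(I)$ and $Y=c_0\oplus V$, a positively homogeneous Lipschitz isomorphism $\widetilde h\colon Y\to V$ and a layered map $q\colon B_Y\to V$ such that
\[
\widetilde h(u,v)=v+q(u,v)\qquad\text{whenever }\|(u,v)\|=1 .
\]
\end{proposition}

\subsection{Chains of involutions}

Let $(V_m)_{m\ge1}$ be finite-dimensional normed spaces, $V=(\sum_mV_m)_{c_0}$ and $Y=c_0\oplus V$. A \emph{swap} is an operator on $\R\oplus V_m$ of the form
\begin{equation}\label{e:swap}
\Lambda(c,v)=\big(w^*(v),\ v+(c-w^*(v))\,w\big),
\end{equation}
where $w\in B_{V_m}$, $w^*\in B_{V_m^*}$ and $w^*(w)=1$. It exchanges $c$ with the component of $v$ along $w$. It satisfies $\Lambda^2=\mathrm{Id}$ and $\|\Lambda\|\le3$.

\begin{definition}
A family of swaps $\Lambda_m(t,y)$ of $\R\oplus V_m$, indexed by $m\ge1$, $t\ge0$ and $y\in Y$, is \emph{$\eta$-slow} if for all $m,t,\bar t,y,\bar y$,
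\[
\min\{t,\bar t\}\,\|\Lambda_m(t,y)-\Lambda_m(\bar t,\bar y)\|\le\eta\,\big(|t-\bar t|+\|y-\bar y\|\big).
\]
\end{definition}

Fix a $\frac1{60}$-slow family. For $z\in\R\oplus V_m$ and $y\in Y$, the equation
\begin{equation}\label{e:tau}
\tau=\|z\|+\|\Lambda_m(\tau,y)z\|
\end{equation}
has a unique solution $\tau=\tau_m(z,y)$, and $\|z\|\le\tau\le4\|z\|$. Indeed, as a function of $\tau$, the right-hand side takes its values in $[\|z\|,4\|z\|]$ and is $\frac1{60}$-Lipschitz on this interval. We put
\[
\Theta_m(z,y)=\Lambda_m\big(\tau_m(z,y),y\big)z .
\]
In what follows, $\Delta$ denotes the difference between the values of a quantity at two sets of data.

\begin{lemma}\label{l:involution}
Each $\Theta_m(\cdot,y)$ is an involution. If we write $\Theta_m((c,v),y)=(c',v')$ and $d=\max\{|\Delta c|,\|\Delta v\|,\|\Delta y\|\}$, then
\begin{equation}\label{e:onestep}
|\Delta c'|\le\|\Delta v\|+\frac d{10},\qquad\|\Delta v'\|\le|\Delta c|+2\|\Delta v\|+\frac d{10}.
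\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=\tau_m(z,y)$ and $z'=\Lambda_m(\tau,y)z$. Then $\Lambda_m(\tau,y)z'=z$, so $\tau$ also solves \eqref{e:tau} for $z'$. Hence $\Theta_m(z',y)=z$.

Now take $(z,y)$ and $(\bar z,\bar y)$, labelled so that their parameters satisfy $\tau\le\bar\tau$. We have
\[
\Theta_m(z,y)-\Theta_m(\bar z,\bar y)=\Lambda_m(\bar\tau,\bar y)(z-\bar z)+e,\qquad e=\big(\Lambda_m(\tau,y)-\Lambda_m(\bar\tau,\bar y)\big)z .
\]
By \eqref{e:tau}, $|\tau-\bar\tau|\le4d+\|e\|$. Since $\|z\|\le\tau=\min\{\tau,\bar\tau\}$, slowness gives $\|e\|\le\frac1{60}(5d+\|e\|)$. So $\|e\|\le d/10$, and \eqref{e:onestep} follows from \eqref{e:swap}.
\end{proof}

For $x=(u,v)\in Y$, we define scalars $c_m$ and vectors $v_m'\in V_m$ by
\begin{equation}\label{e:system}
c_{2m-1}=u_m,\qquad(c_{2m},v_m')=\Theta_m\big((c_m,v_m),x\big)\qquad(m\ge1).
\end{equation}
These relations determine $c_m$ by induction on $m$, and then $v_m'$. We have $|c_{2m}|\le\|v_m\|$ and $\|v_m'\|\le3\max\{|c_m|,\|v_m\|\}$. So $c=(c_m)\in c_0$ and $v'=(v_m')\in V$. We call $h(x)=v'$ the \emph{shift} associated with the family. Note that $h(0)=0$, and that $h(x)$ depends on the family only through the swaps $\Lambda_m(t,x)$, $m\ge1$, $t\ge0$.

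\begin{lemma}\label{l:shift}
The map $x\mapsto c$ is $2$-Lipschitz. The shift $h$ is a bijection from $Y$ onto $V$, and $\frac14\|\Delta x\|\le\|\Delta h\|\le5\|\Delta x\|$.
\end{lemma}

\begin{proof}
By \eqref{e:onestep}, $\|\Delta c\|\le\|\Delta x\|+\frac1{10}\max\{\|\Delta c\|,\|\Delta x\|\}$. Hence $\|\Delta c\|\le2\|\Delta x\|$, and then \eqref{e:onestep} gives $\|\Delta v'\|\le5\|\Delta x\|$.

Now fix $v'\in V$, and write $c^{\rm odd}=(c_{2m-1})_m$. As the $\Theta_m(\cdot,x)$ are involutions, \eqref{e:system} holds if and only if $u=c^{\rm odd}$ and
\begin{equation}\label{e:backward}
(c_m,v_m)=\Theta_m\big((c_{2m},v_m'),(c^{\rm odd},v)\big)\qquad(m\ge1).
\end{equation}
The right-hand side defines a map of $c_0\oplus V$ into itself, in the variable $(c,v)$. Put $N=\max\{2\|\Delta c\|,\|\Delta v\|\}$. By \eqref{e:onestep}, the first component of this map varies by at most $N/10$, and the second by at most $N/2+N/10$. So it is a $\frac35$-contraction for the norm $\max\{2\|c\|,\|v\|\}$. Thus \eqref{e:backward} has a unique solution, and $h$ is bijective.

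Finally, consider two values of $v'$ and the corresponding solutions of \eqref{e:backward}. Put $d=\max\{\|\Delta c\|,\|\Delta v\|,\|\Delta v'\|\}$. Then \eqref{e:onestep} gives
\[
\|\Delta c\|\le\|\Delta v'\|+\frac d{10},\qquad\|\Delta v\|\le\|\Delta c\|+2\|\Delta v'\|+\frac d{10}.
\]
So $d\le3\|\Delta v'\|+d/5$, and $\|\Delta x\|\le d\le4\|\Delta v'\|$.
\end{proof}

\subsection{The choice of the swaps}

Choose pairwise disjoint finite sets $\Gamma_k$, $k\ge0$, and Lipschitz functions $\phi_\gamma,\psi_\gamma\colon\ell_\infty^k\to[0,1]$, $\gamma\in\Gamma_k$, such that
\[
\sum_{\gamma\in\Gamma_k}\phi_\gamma=1,\qquad\phi_\gamma\psi_\gamma=\phi_\gamma .
\]
For $k=0,1$ we take $\Gamma_k$ to be a singleton and both functions equal to $1$. For $k\ge2$ we require that
\begin{equation}\label{e:cells}
\diam\big(\{\psi_\gamma\ne0\}\cap[-1,1]^k\big)\le1/k\qquad(\gamma\in\Gamma_k).
\end{equation}
Such functions are obtained from a fine partition of unity on the cube $[-1,1]^k$, by composing with the nearest point retraction onto the cube.

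Let $V_m=\ell_\infty(\Gamma_0\cup\dots\cup\Gamma_{m+1})$. Then $V=c_0(I)$, where $I$ is the set of pairs $(m,\gamma)$ with $m\ge1$ and $\gamma\in\Gamma_0\cup\dots\cup\Gamma_{m+1}$. Enumerate the coordinates of $Y=c_0\oplus V$, and let $P_k\colon Y\to\ell_\infty^k$ retain the first $k$ of them. For $\lambda\ge0$, $y\in Y$ and $\gamma\in\Gamma_k$, put
\begin{align*}
w^*_\gamma(\lambda,y)&=(1-|\lambda-k|)^+\,\phi_\gamma(P_ky),\\
w_\gamma(\lambda,y)&=\min\{1,(2-|\lambda-k|)^+\}\,\psi_\gamma(P_ky).
\end{align*}
Then $\|w^*\|_1=1$, $\|w\|_\infty\le1$ and $w^*(w)=1$. If $\lambda\le m$, both vectors are supported in $\Gamma_0\cup\dots\cup\Gamma_{m+1}$, and they define a swap $\Sigma_m(\lambda,y)$ of $\R\oplus V_m$.

By \eqref{e:swap}, the distance between two swaps is at most $2\|\Delta w\|_\infty+\|\Delta w^*\|_1$. It follows that $\Sigma_m$ is $4$-Lipschitz in $\lambda$. It also follows that there are constants $L_k$, independent of $m$, such that $\Sigma_m(\lambda,\cdot)$ is $L_k$-Lipschitz whenever $\lambda\le k$. Moreover $\Sigma_m(0,y)$ does not depend on $y$.

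Let $\eta=1/240$. Choose $1\ge\rho_0>\rho_1>\dots>0$ such that
\[
\rho_kL_{k+1}\le\eta,\qquad\log(\rho_k/\rho_{k+1})\ge4/\eta\qquad(k\ge0).
\]
Define $\lambda(t)=0$ for $t\ge\rho_0$, $\lambda(\rho_k)=k$ and $\lambda(0)=\infty$, and let $\lambda$ be an affine function of $\log t$ on each $[\rho_{k+1},\rho_k]$. We set
\[
\Lambda_m(t,y)=\Sigma_m\big(\min\{\lambda(t),m\},y\big).
\]
For $t,\bar t>0$, our choices give
\[
\|\Lambda_m(t,y)-\Lambda_m(\bar t,y)\|\le\eta\,\Big|\log\frac t{\bar t}\Big|,\qquad\|\Lambda_m(t,y)-\Lambda_m(t,\bar y)\|\le\frac\eta t\,\|y-\bar y\|.
\]
Since $\min\{t,\bar t\}\,|\log(t/\bar t)|\le|t-\bar t|$, the family $(\Lambda_m)$ is $\eta$-slow. Let $h$ be its shift, and put $q(u,v)=h(u,v)-v$. This map is $6$-Lipschitz on $Y$ and vanishes at $0$.

\begin{lemma}\label{l:layered}
The restriction of $q$ to $B_Y$ is layered.
\end{lemma}

\begin{proof}
By \eqref{e:swap} and \eqref{e:system}, the coordinates of $q$ are
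\begin{equation}\label{e:coordinates}
g_{m,\gamma}(x)=(c_m-c_{2m})\,w_\gamma\big(\min\{\lambda(\tau),m\},x\big),\qquad\tau=\tau_m\big((c_m,v_m),x\big).
\end{equation}
Let $I_k$ be the set of all $(m,\gamma)\in I$ with $\gamma\in\Gamma_0\cup\dots\cup\Gamma_k$.

We first check (L1). Suppose that $(m,\gamma)\in I_k$, $m\ge k+2$ and $g_{m,\gamma}(x)\ne0$. By \eqref{e:coordinates}, $\min\{\lambda(\tau),m\}<k+2$, so $\tau>\rho_{k+2}$. Therefore
\[
n_m(x):=\max\{|c_m|,\|v_m\|\}>\rho_{k+2}/4 .
\]
The functions $n_m$ are $2$-Lipschitz by Lemma \ref{l:shift}, and they tend pointwise to $0$. So on a given ball of radius $\rho_{k+2}/16$, this inequality can occur for only finitely many $m$. Each $m$ corresponds to finitely many elements of $I$, and (L1) follows.

We turn to (L2). The value $\Theta_m(z,y)$ depends on $y$ only through $P_{m+1}y$. By induction on $m$ in \eqref{e:system}, each $c_m$ and each $v_m'$ depends on finitely many coordinates of $x$. So for each $i\in I$ there is $n\ge1$ such that
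\[
|g_i(x)-g_i(\bar x)|\le6\|P_n(x-\bar x)\|\qquad(x,\bar x\in Y).
\]
Let $k\ge n$ and $j=(m,\gamma)\notin I_k$. Then $\gamma\in\Gamma_l$ for some $l>k$, and $\psi_\gamma(P_lx)\ne0$ for all $x$ in $S_j=\{x\in B_Y:\ g_j(x)\neq0\}$. By \eqref{e:cells}, $\diam g_i(S_j)\le6/k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:shift}]
It remains to make the shift homogeneous. Put $\widetilde\Lambda_m(0,0)=\Lambda_m(0,0)$, and for $(t,y)\ne(0,0)$ put
\[
\widetilde\Lambda_m(t,y)=\Lambda_m(t/N,y/N),\qquad N=\max\{t,\|y\|\}.
\]
We claim that this family is $\frac1{60}$-slow. Take $(t,y)$ and $(\bar t,\bar y)$ with $t,\bar t>0$, labelled so that their norms in $\R\oplus Y$ satisfy $N\ge\bar N$, and let $d$ be their distance. The normalized points are at distance at most $2d/N$, and $\min\{t,\bar t\}\le N\min\{t/N,\bar t/\bar N\}$. As $(\Lambda_m)$ is $\eta$-slow,
\[
\min\{t,\bar t\}\,\|\widetilde\Lambda_m(t,y)-\widetilde\Lambda_m(\bar t,\bar y)\|\le N\cdot\eta\cdot\frac{4d}N=\frac d{60},
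\]
which proves the claim.

By Lemma \ref{l:shift}, the associated shift $\widetilde h$ is a Lipschitz isomorphism from $Y$ onto $V$. Since $\widetilde\Lambda_m(at,ay)=\widetilde\Lambda_m(t,y)$ for $a>0$, the solutions of \eqref{e:tau} and \eqref{e:system} are positively homogeneous, and so is $\widetilde h$. Finally let $\|x\|=1$. Then $\widetilde\Lambda_m(t,x)=\Lambda_m(t,x)$ for all $t$. This is clear for $t\le1$, and for $t\ge1$ both sides equal the constant swap $\Sigma_m(0,\cdot)$. Hence $\widetilde h(x)=h(x)$, and Lemma \ref{l:layered} completes the proof.
\end{proof}

\section{Absorbing $c_0$, and consequences for fragmentability indices}\label{s:final}

We can now combine the two constructions. The triangular change of variables in the next proof is the absorption criterion of \cite[Section 2]{OA2}.

\begin{proof}[Proof of Theorem \ref{t:A}]
Let $V$, $Y$, $\widetilde h$ and $q$ be given by Proposition \ref{p:shift}. Theorem \ref{t:B}, with $M=B_Y$, provides a space $X$ satisfying (1) and (2), a Lipschitz map $K\colon B_Y\to X$ with $K(0)=0$, and a bounded operator $Q\colon X\to V$ with $Q\circ K=q$. Put $\widetilde K(0)=0$ and $\widetilde K(x)=\|x\|K(x/\|x\|)$ for $x\ne0$. This radial extension is $3\Lip(K)$-Lipschitz on $Y$. By homogeneity,
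\begin{equation}\label{e:lift}
Q\widetilde K(u,v)=\widetilde h(u,v)-v\qquad\text{for all }(u,v)\in Y .
\end{equation}
Define Lipschitz maps $F\colon X\oplus c_0\to X$ and $G\colon X\to X\oplus c_0$ by
\begin{align*}
F(z,u)&=z+\widetilde K(u,Qz),\\
G(z')&=\big(z'-\widetilde K(u,v),\,u\big),\quad\text{where }(u,v)=\widetilde h^{-1}(Qz').
\end{align*}
By \eqref{e:lift}, $QF(z,u)=\widetilde h(u,Qz)$, so $G(F(z,u))=(z,u)$. Conversely, if $(u,v)=\widetilde h^{-1}(Qz')$ and $z=z'-\widetilde K(u,v)$, then \eqref{e:lift} gives $Qz=v$. So $F(G(z'))=z'$. Thus $F$ is a Lipschitz isomorphism.

The last assertion of (3) follows from Aharoni's theorem \cite{Aharoni} that $c_0$ contains a bi-Lipschitz copy of every separable metric space.
\end{proof}

We refer to \cite[Sections 2 and 4]{BLP} for the definitions of the index $\Phi$, of the Slice PCP and of the countable metric spaces $D_\alpha^\omega$. We only need two facts from that paper. A separable space has the PCP if and only if its index $\Phi$ is countable, the index being $\infty$ otherwise \cite[Section 2]{BLP}. A separable space containing a bi-Lipschitz copy of $c_0$ fails the Slice PCP \cite[Corollary 6.9]{BLP}. Together with Theorem \ref{t:A}, they give the following.

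\begin{corollary}\label{c:questions}
Let $X$ be the space of Theorem \ref{t:A}, and let $\alpha_0=\Phi(X)<\omega_1$.
\begin{enumerate}
\item $X$ has the PCP and contains bi-Lipschitz copies of $c_0$ and of $L_1$.
\item For every $\alpha\in[\alpha_0,\omega_1)$, the diamond $D_\alpha^\omega$ bi-Lipschitz embeds into $X$, while $\Phi(X)\le\alpha$.
\item $X$ is Lipschitz isomorphic to a space of index $\Phi=\infty$. So, for $\alpha\in[\alpha_0,\omega_1)$, the condition $\Phi\le\alpha$ has no characterization that is invariant under Lipschitz isomorphisms.
\item $X$ fails the Slice PCP.
\end{enumerate}
\end{corollary}

Items (1) and (2) answer Questions 6.11 and 7.9 of \cite{BLP}, and item (4) answers the question in \cite[Remark 2.9]{BLP}.

The theorem applies equally to the properties near the PCP. The PCP implies the convex PCP, which implies strong regularity, and $c_0$ is not strongly regular (see \cite{GGMS}). By a theorem of Edgar and Wheeler \cite[Theorem A]{EW}, the unit ball of a separable Banach space is Polish in the weak topology if and only if the space has the PCP and a separable dual. So $X$ has each property in the next statement, and $X\oplus c_0$ has none of them.

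\begin{corollary}
None of the following properties is preserved by Lipschitz isomorphisms, even between Banach spaces with separable duals:
\begin{enumerate}
\item the PCP, the convex PCP, and strong regularity;
\item having a unit ball which is Polish in the weak topology;
\item containing an infinite-dimensional reflexive subspace in every infinite-dimensional closed subspace.
\end{enumerate}
\end{corollary}

\subsection{Concluding remarks}

We have not computed the ordinal $\alpha_0$. Consequently, Corollary \ref{c:questions} says nothing about the conditions $\Phi\le\alpha$ for $\alpha<\alpha_0$.

\begin{question}
Is there a Banach space $X$ with $\Phi(X)=\omega$ that contains a bi-Lipschitz copy of $c_0$?
\end{question}

Theorem \ref{t:B} applies to any layered map, but the shift of Section \ref{s:shift} relies on the supremum norm of the summand that is absorbed.

\begin{question}
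Can a separable Banach space with the PCP be Lipschitz isomorphic to a space containing a linear copy of $L_1$, or of $C[0,1]$?
\end{question}

\end{document}
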